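# Stein's inequality and superreflexivity: the sharp logarithmic threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Neerven proved that a Banach space with bounded Stein constants $\mathfrak s_n(X)$ is superreflexive. We prove that $\mathfrak s_n(X)\ge(\log n)/(24\pi)$ for every non-superreflexive $X$ and every $n$, and that the order $\log n$ is optimal. We also show that Stein's inequality gives an explicit power bound for martingale transforms. Finally, we show that it gives no universal martingale type exponent, even for spaces of type 2.

## 1. Introduction

All spaces are real; complex spaces are treated through their underlying real spaces. Let $(r_j)$ be independent random signs and $(g_j)$ independent standard Gaussians, independent of all other variables. Let $\mathcal E_k$ be the conditional expectation on $\{-1,1\}^d$ given the first $k$ coordinates. Following [10], let $\mathfrak s_n(X)$ be the least $C$ such that

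$$\Big\|\sum_{j=1}^n r_j\mathcal E_{k_j}f_j\Big\|_{L^2(X)}\le C\Big\|\sum_{j=1}^n r_jf_j\Big\|_{L^2(X)}\tag{1}$$

for all $d$, all $k_j$, and all $f_j:\{-1,1\}^d\to X$. The space has the *Stein property* if $\mathsf S(X)=\sup_n\mathfrak s_n(X)<\infty$. It is *UMD$^+$* if $\|\sum r_jd_j\|_{L^2(X)}\le C\|\sum d_j\|_{L^2(X)}$ for all finite martingale difference sequences.

**Previous results.** By Bourgain's argument, UMD$^+$ spaces have the Stein property ([1], [6, Theorem 4.2.23]). Eskenazis showed that the Stein property implies $K$-convexity, and that together with UMD$^-$ it implies superreflexivity (see the accounts in [9, 10]). Van Neerven [10, Theorem 2.1] removed the UMD$^-$ assumption. His theorem says that $\mathfrak s_n(X)$ is unbounded when $X$ is not superreflexive. It states no rate.

Our main result determines the optimal rate.

**Theorem A.**

1. *If $X$ is not superreflexive, then*
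$$\mathfrak s_n(X)\ge\frac{\log n}{24\pi}\qquad\text{for every }n\ge2.$$
2. *There is a nonreflexive space $X$ with $\mathfrak s_n(X)\le C\log n$ for every $n\ge2$.*

So the hypothesis $\mathfrak s_n(X)=O(1)$ of [10] can be weakened to $o(\log n)$, or even to an inequality at a single $n$. It cannot be weakened to $O(\log n)$.

The next result draws a quantitative conclusion from the full Stein property.

**Theorem B.** *Suppose the conditional expectations of a filtration $(\mathcal F_j)_{j=0}^n$ satisfy (1) on $L^2(X)$ with constant $S\ge1$, for any number of terms. Let $\frac1\pi\arccos\frac1S<\alpha<\frac12$. Then all martingale differences $d_1,\dots,d_n$ for this filtration satisfy*

$$C^{-1}n^{-\alpha}\Big\|\sum d_j\Big\|_{L^2(X)}\le\Big\|\sum r_jd_j\Big\|_{L^2(X)}\le Cn^{\alpha}\Big\|\sum d_j\Big\|_{L^2(X)},$$

*where $C=C(\alpha,S)$. Hence $\pm1$ transforms of length $n$ have norm at most $C^2n^{2\alpha}$.*

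For dyadic filtrations one can take $S=\mathsf S(X)$.

Superreflexivity is equivalent to martingale type $r$ for some $r>1$ [11]. The last result shows that no fixed $r>1$ works for all Stein spaces, and no fixed $\alpha<\frac12$ works in Theorem B.

**Theorem C.** *For $1<p<2$ there is a UMD$^+$ space $X_p$ of type 2 such that, for every $n$, there are $X_p$-valued dyadic martingale differences satisfying, pointwise,*

$$\|d_j\|\le1,\qquad\Big\|\sum_{j=1}^nd_j\Big\|\ge c\,n^{(3-p)/2}.$$

*Thus $X_p$ has the Stein property, has no martingale type $r>2/(3-p)$, and is not UMD.*

Whether UMD$^+$ implies UMD is a question arising from Garling's work [4]. The recent preprint [13] concerns the relations between these classes. Its text was not available to me, so I cannot exclude overlap, and I claim no priority for their qualitative separation.

**Sources of ideas.** The Brunel–Sucheston reduction and the endpoint vectors of nested random intervals are used as in [10]. Extracting a logarithm from the Hilbert matrix goes back to Kwapień and Pełczyński [8]. The space behind Theorem A(2) is that of Pisier and Xu [12], to whom type and cotype estimates of this kind are due; we prove the estimates we need. The spaces $X_p$ are tree variants of their construction. Theorem B is modelled on the Helson–Szegő theorem [5].

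**Two standard facts.** First, (1) holds with the same constant when $r_j$ is replaced by $g_j$: write $g_j=r_j|g_j|$ and condition on the moduli. Second, we use *Gaussian comparison*: if centred Gaussian vectors $\gamma,\gamma'$ in $\mathbb R^n$ satisfy $\operatorname{Cov}\gamma\le\operatorname{Cov}\gamma'$, then $\mathbb E\,q(\gamma)^2\le\mathbb E\,q(\gamma')^2$ for every seminorm $q$.

## 2. Proof of Theorem A(1)

Let $X$ be non-superreflexive, fix $n\ge2$, and put $s=\mathfrak s_n(X)$. We apply (1) twice with the same matrix, once to approximate martingale differences and once to a martingale. The two outputs will differ by a diagonal term of size $\log n$.

**Step 1: the norm.** We use the theorem of Brunel and Sucheston [2, 3], in the form recalled in [10, §2.1]. It gives a norm $|\cdot|_0$ on finite real sequences, finitely representable in $X$, with these properties:

- (a) Inserting or deleting zeros does not change the norm.
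- (b) Replacing two adjacent entries by their sum does not increase the norm. It preserves the norm if the entries have the same sign.

Put $|(a_1,\dots,a_m)|=c\,|(a_1,\dots,a_m,-\sum_i a_i)|_0$, with $c$ chosen so that $|(1)|=1$. This norm is still finitely representable in $X$ and satisfies (a) and (b). Merging a tail with the extra last entry gives a third property:

- (c) Passing to an initial segment does not increase the norm.

For a finitely supported signed measure $\mu$ on $\mathbb R$, let $|\mu|$ be the norm of its list of masses, read from left to right. By finite representability, the $n$-term inequality (1) holds in this space of measures with constant $s$.

In this section $\|\cdot\|$ is the $L^2$-norm of $|\cdot|$ over all random variables. Put $\sigma_m=\|(g_1,\dots,g_m)\|$.

**Step 2: the tests.** Let $L$ be a power of 2, and let $x$ be uniform on $\Omega=L^{-n-1}\mathbb Z\cap[0,1)$. For $j\le n+1$, let $I_j=[\lambda_j,\mu_j)$ be the $L$-adic interval of length $L^{-j}$ containing $x$. Let $\mathbb E_j$ be conditional expectation given $I_j$. Binary expansion identifies $\Omega$ with a cube and each $\mathbb E_j$ with some $\mathcal E_k$. Below, $o(1)$ refers to $L\to\infty$ with $n$ fixed.

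Define the $n\times n$ matrix $O$ by $O_{kl}=\frac1{\pi(l-k)}$ for $l\ne k$, and $O_{kk}=0$. By Hilbert's inequality, $O$ is a contraction on $\ell_2^n$. For measure-valued functions $z_1,\dots,z_n$ on $\Omega$, inequality (1) and Gaussian comparison give

$$\Big\|\sum_kg_k\,\mathbb E_k\sum_lO_{kl}z_l\Big\|\le s\Big\|\sum_lg_lz_l\Big\|.\tag{2}$$

Set
$$A_l=\sum_{k\ge l}g_kO_{kl},\qquad h_k=\sum_{l>k}O_{kl}=\frac1\pi\sum_{i=1}^{n-k}\frac1i,\qquad B_l=A_l+h_lg_l.$$

**Step 3: $\|A\|\le2s\sigma_n$.** Take $z_l=\delta_{\lambda_l}-\delta_{\mu_l}$. The sequences $(\lambda_l)$ and $(\mu_l)$ are monotone, and $(g_n,\dots,g_1)$ has the same law as $(g_1,\dots,g_n)$. So (a) and (b) give $\|\sum g_lz_l\|\le2\sigma_n$.

We have $\mathbb E_kz_l=z_l$ for $l\le k$. By telescoping, $\mathbb E_kz_l=L^{k-l}z_k$ for $l>k$. Hence the left side of (2) is $\|\sum A_lz_l\|+o(1)$.

With probability $1-o(1)$ we have $\lambda_1<\dots<\lambda_n$, and every $\mu_l$ always exceeds $\lambda_n$. On this event, which is independent of $A$, property (c) gives $|\sum A_lz_l|\ge|A|$. Let $L\to\infty$.

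**Step 4: $\|B\|\le4s\sigma_n$.** Take $z_l=\mathbb E_l\delta_x$, the uniform probability measure on $\Omega\cap I_l$. Now $\mathbb E_kz_l=z_{\min(k,l)}$, so the left side of (2) equals $\|\sum B_lz_l\|$.

Let $z_l^-$ and $z_l^+$ be the restrictions of $z_l$ to the left and to the right of $I_{l+1}$. Call their masses $p_l^\pm\in[0,1]$. Then
$$|z_l-z_l^--z_l^+|=1/L,\qquad \mathbb Ep_l^-=(L-1)/(2L).$$
The supports of $z_1^-,\dots,z_n^-,z_n^+,\dots,z_1^+$ occur in this order. So by (b), for all scalars $a_l$,

$$\Big|\sum a_lz_l^-\Big|=|(p_1^-a_1,\dots,p_n^-a_n)|,\qquad\Big|\sum a_lz_l^+\Big|=|(p_n^+a_n,\dots,p_1^+a_1)|.$$

Gaussian comparison now gives $\|\sum g_lz_l\|\le2\sigma_n+o(1)$. Property (c) and Jensen's inequality in $x$ give

$$\Big\|\sum B_lz_l\Big\|\ge\|(p_l^-B_l)_l\|-o(1)\ge\frac{L-1}{2L}\|B\|-o(1).$$

Insert both estimates in (2) and let $L\to\infty$.

**Step 5: conclusion.** Steps 3 and 4 give $\|(h_lg_l)_l\|=\|B-A\|\le6s\sigma_n$. Put $m=\lceil n/2\rceil$. For $l\le m$,
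$$h_l\ge\frac1\pi\log(\lfloor n/2\rfloor+1)\ge\frac{\log n}{2\pi}.$$
Also $\sigma_n\le\sigma_m+\sigma_{n-m}\le2\sigma_m$. By Gaussian comparison,

$$6s\sigma_n\ge\frac{\log n}{2\pi}\sigma_m\ge\frac{\log n}{4\pi}\sigma_n.$$

Since $\sigma_n>0$, this proves Theorem A(1). ∎

## 3. A family of norms on trees

Fix $1\le p<2$. Constants implied by $\lesssim$ and $\approx$ in Sections 3, 4 and 6 depend only on $p$ and on the exponents chosen along the way.

Let $T$ be a finite tree with root $o$, and let $v^-$ denote the parent of $v\ne o$. We consider functions $U$ from $T$ to a Euclidean space, always with $U(o)=0$. Put $\nabla U(v)=U(v)-U(v^-)$.

If $y$ is a proper ancestor of $z$, the *segment* $J=(y,z]$ is the path from $y$ to $z$ with $y$ omitted. Write $U[J]=U(z)-U(y)$. For a weight $\rho\ge0$ on the vertices, write $\rho(J)=\sum_{v\in J}\rho(v)$. Define

$$e(t,U)=\min\{\|\nabla W\|_{\ell_p}^p:\ \|U-W\|_\infty\le t\},\qquad\|U\|^2=\int_0^\infty t^{1-p}e(t,U)\,dt.$$

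The function $U\mapsto\|U\|^2$ is convex, even, 2-homogeneous and positive for $U\ne0$. So $\|\cdot\|$ is a norm. Let $X_p(T)$ be the space of scalar functions with this norm. Taking $W=U$ or $W=0$, and using that $e$ decreases in $t$, we get

$$\|U\|^2\le\frac{\|U\|_\infty^{2-p}\,\|\nabla U\|_{\ell_p}^p}{2-p},\qquad\|U\|^2\approx\sum_{k\in\mathbb Z}2^{k(2-p)}e(2^k,U).\tag{3}$$

All random functions in this section are defined on finite probability spaces.

**Lemma 1.** *Let $\mathcal L$ be a linear map between spaces of random Euclidean-valued functions on $T$, and let $\gamma>2-p$. Suppose that, whenever $|F|\le a$ everywhere,*
$$\mathbb E\,e(t,\mathcal LF)\lesssim\min\{1,(a/t)^\gamma\}\,\mathbb E\|\nabla F\|_{\ell_p}^p\qquad(t>0).$$
*Then $\mathbb E\|\mathcal LF\|^2\lesssim\mathbb E\|F\|^2$ for all $F$.*

*Proof.* At each sample point let $W_k$ attain $e(2^k,F)$, and put $F_k=W_{k-2}-W_{k-1}$. Then $|F_k|\le2^k$ and $F=\sum_kF_k$. Put
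$$\kappa=(2-p)/p,\qquad b_k=2^{k\kappa}\big(\mathbb E\|\nabla F_k\|_{\ell_p}^p\big)^{1/p}.$$
By (3), $\sum b_k^p\lesssim\mathbb E\|F\|^2$.

Choose $\eta>0$ with $\kappa':=(1-\eta)\gamma/p-\kappa>0$. For fixed $l$, put $t_k=c\,2^{l-\eta|k-l|}$, with $c=c(\eta)$ chosen so that $\sum_kt_k=2^l$. Adding approximants gives
$$e(2^l,\mathcal LF)^{1/p}\le\sum_ke(t_k,\mathcal LF_k)^{1/p}.$$
By Minkowski's inequality and the hypothesis,

$$2^{l\kappa}\big(\mathbb E\,e(2^l,\mathcal LF)\big)^{1/p}\lesssim\sum_{k\ge l}2^{-\kappa(k-l)}b_k+\sum_{k<l}2^{-\kappa'(l-k)}b_k.$$

Take $\ell_p$-norms in $l$, and use Young's inequality and (3). ∎

**Lemma 2.** *For $U=(u_1,\dots,u_n):T\to\ell_2^n$, we have $\mathbb E\|\sum r_iu_i\|^2\lesssim\|U\|^2$.*

*Proof.* Suppose $|U|\le a$. Put $G=\sum r_iu_i$ and $w=\operatorname{sgn}(G)(|G|-t)_+$. Then $|G-w|\le t$ and
$$|\nabla w(v)|\le|\nabla G(v)|\,\mathbf 1_{\{\max(|G(v)|,|G(v^-)|)>t\}}.$$
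The inequalities of Cauchy–Schwarz, Khintchine and Hoeffding give
$$\mathbb E|\nabla w(v)|^p\lesssim\exp\big(-t^2/(4a^2)\big)\,|\nabla U(v)|^p.$$
Sum over $v$ and apply Lemma 1 with $\gamma=2$. ∎

**Lemma 3.** *Let $t>0$. If $|U[J]|\le t+\rho(J)$ for every segment $J$, then $e(2t,U)\le6^p\|\rho\|_{\ell_p}^p$.*

*Proof.* Put $\ell(v)=\rho((o,v])$ and $\ell(o)=0$. Define $\varphi_v$ on $(-\infty,\ell(v)]$ to be $0$ on $(-\infty,0]$, and to be $U(y)$ on $(\ell(y^-),\ell(y)]$ for each $y\in(o,v]$. The hypothesis gives
$$|U(v)-\varphi_v(\xi)|\le t+\ell(v)-\xi.$$
Hence $W(v)=\frac1t\int_{\ell(v)-t}^{\ell(v)}\varphi_v$ satisfies $|U-W|\le2t$. Since $\varphi_v$ extends $\varphi_{v^-}$,

$$\nabla W(v)=\frac1t\int_{\ell(v^-)}^{\ell(v)}\big(U(v)-\varphi_v(\xi-t)\big)\,d\xi.$$

If $\rho(v)\le t$, this gives $|\nabla W(v)|\le3\rho(v)$. Otherwise $|\nabla W(v)|\le4t+|\nabla U(v)|\le6\rho(v)$. ∎

**Proposition 4.** *Let $u_1,\dots,u_n\in X_p(T)$, with $n\ge2$. Then*
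$$\mathbb E\Big\|\sum r_iu_i\Big\|^2\lesssim\begin{cases}(\log n)\sum\|u_i\|^2,&p=1,\\[2pt] \sum\|u_i\|^2,&1<p<2.\end{cases}$$

*Proof.* By Lemma 2 it suffices to bound $\|U\|^2$, where $U=(u_i)$. Let $w_{ik}$ attain $e(2^k,u_i)$, and put $a_{ik}=|\nabla w_{ik}|$. By (3),

$$\sum_{i,k,v}2^{k(2-p)}a_{ik}(v)^p\approx\sum_i\|u_i\|^2.\tag{4}$$

Let $J$ be a segment with $\tau=|U[J]|>0$. The indices with $|u_i[J]|\ge\tau/\sqrt{2n}$ contribute at least $\tau^2/2$ to $\sum_i u_i[J]^2$. For each such $i$, choose $k$ with $2^{k+2}\le|u_i[J]|<2^{k+3}$. Let $\Lambda$ be the set of these pairs $(i,k)$.

For $(i,k)\in\Lambda$ we have $|u_i[J]|\le2^{k+1}+a_{ik}(J)$, so $|u_i[J]|\le2a_{ik}(J)$. Consequently

$$\tau\le\frac{32}\tau\sum_{(i,k)\in\Lambda}2^ka_{ik}(J),\qquad\sum_{(i,k)\in\Lambda}4^k\le\tau^2,\qquad\tau\le12\sqrt n\,2^k\ \text{ on }\Lambda.\tag{5}$$

We shall find weights $\rho_t$ such that $|U[J]|\le\rho_t(J)$ whenever $|U[J]|>t$. Lemma 3 then gives

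$$\|U\|^2\lesssim\sum_v\int_0^\infty t^{1-p}\rho_t(v)^p\,dt.\tag{6}$$

*The case $p=1$.* By (5) we may take
$$\rho_t=32\sum_{i,k}\min\{1,2^k/t\}\,\mathbf 1_{\{t\le12\sqrt n\,2^k\}}\,a_{ik}.$$
The integral in $t$ of the coefficient of $a_{ik}$ is $32\cdot2^k(1+\log(12\sqrt n))$. Now use (6) and (4).

*The case $p>1$.* Give the point $(i,k)$ mass $4^k$. Let $h_v$ be the decreasing rearrangement of $(i,k)\mapsto2^{-k}a_{ik}(v)$ with respect to this measure, and put
$$\psi_v(\tau)=\frac1\tau\int_0^{\tau^2}h_v.$$
By (5) we may take $\rho_t(v)=32\sup_{\tau\ge t}\psi_v(\tau)$. Since $\psi_v\ge\psi_v(\tau)/2$ on $[\tau,2\tau]$, we have $\rho_t(v)^p\lesssim\int_t^\infty\psi_v(\tau)^p\,d\tau/\tau$. Fubini's theorem and Hardy's inequality give

$$\int_0^\infty t^{1-p}\rho_t(v)^p\,dt\lesssim\int_0^\infty\tau^{1-p}\psi_v(\tau)^p\,d\tau=\frac12\int_0^\infty\Big(\frac1\xi\int_0^\xi h_v\Big)^pd\xi\lesssim\int_0^\infty h_v^p.$$

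The last integral equals $\sum_{i,k}2^{k(2-p)}a_{ik}(v)^p$. Again use (6) and (4). ∎

## 4. Proof of Theorem A(2)

Let $V_N=X_1(T)$, where $T$ is the path $\{0,\dots,N\}$ with root $0$.

**Proposition 5.** *For $u_1,\dots,u_n\in V_N$, with $n\ge2$, we have $\sum\|u_i\|^2\lesssim(\log n)\,\mathbb E\|\sum r_iu_i\|^2$.*

*Proof.* Put $U=(u_i)$ and $G=\sum r_iu_i$. Fix $k\in\mathbb Z$. Let $v_0=0$, and let $v_{j+1}$ be the first $v>v_j$ with $|U(v)-U(v_j)|>2^k$. Suppose this process makes $N_k$ jumps.

For every $t$,
$$e(t,G)\ge\sum_{j=1}^{N_k}\big(|G(v_j)-G(v_{j-1})|-2t\big).$$
Khintchine's inequality $\mathbb E|\sum r_ix_i|\ge|x|/2$ therefore gives $\mathbb E\,e(2^{k-3},G)\ge2^{k-2}N_k$. By (3),

$$\sum_k4^kN_k\lesssim\mathbb E\|G\|^2.\tag{7}$$

Let $W_k(v)=U(v_j)$, where $v_j$ is the last of the chosen points with $v_j\le v$. Then $|U-W_k|\le2^k$, and $U=\sum_k(W_k-W_{k+1})$ is a finite sum. Thus

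$$U=\sum_k\sum_{I\in\mathcal I_k}x^{k,I}\mathbf 1_I,\qquad|x^{k,I}|\le3\cdot2^k,$$

where $\mathcal I_k$ consists of at most $N_k+N_{k+1}$ disjoint intervals not containing $0$.

Put $m=\lceil\log_2n\rceil$. Given $l$ and $i$, approximate $u_i$ by keeping two kinds of terms:

- all terms with $k\ge l+m$;
- the terms with $l\le k<l+m$ and $|x_i^{k,I}|>2^l/m$.

The uniform error is at most $3\cdot2^l+2^l=2^{l+2}$. Since $\|\nabla\mathbf 1_I\|_{\ell_1}\le2$, summing geometric series in $l$ gives

$$\sum_l2^le(2^{l+2},u_i)\le4\sum_{k,I}\Big(\frac{2^k}n|x_i^{k,I}|+m|x_i^{k,I}|^2\Big).$$

Summing over $i$ and using (3), we get $\sum_i\|u_i\|^2\lesssim m\sum_k4^kN_k$. Now apply (7). ∎

Let $V=(\bigoplus_NV_N)_{\ell_2}$. Propositions 4 and 5 pass to $V$ by adding squares. Hence

$$\mathbb E\Big\|\sum_{j=1}^n r_j\mathcal E_{k_j}f_j\Big\|^2\lesssim(\log n)\sum_j\mathbb E\|f_j\|^2\lesssim(\log n)^2\,\mathbb E\Big\|\sum_{j=1}^n r_jf_j\Big\|^2.$$

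Thus $\mathfrak s_n(V)\lesssim\log n$.

In $V_N$, the vectors $x_j=\mathbf 1_{[j,N]}$, $1\le j\le N$, have norm at most $1$ by (3). The point evaluations $\delta_i$ have norm at most $\sqrt2$, because $e(t,u)\ge(\|u\|_\infty-t)_+$. Since $\delta_i(x_j)=\mathbf 1_{\{i\ge j\}}$ and $N$ is arbitrary, James's criterion [7] shows that $V$ is not superreflexive. So some nonreflexive $X$ is finitely representable in $V$, and then $\mathfrak s_n(X)\le\mathfrak s_n(V)$. ∎

## 5. Proof of Theorem B

Let $n\ge2$ and $\|\sum d_j\|_{L^2(X)}=1$. Implied constants now depend on $\alpha$ and $S$. It suffices to treat Gaussian sums. Indeed, they are comparable to Rademacher sums within a factor $C\sqrt{\log n}$, which is absorbed by starting from a slightly smaller $\alpha$.

For $\varphi\in L^2(\mathbb T)$ with real Fourier coefficients, put

$$\Phi_j=\sum_{i\in\mathbb Z}g_i\widehat\varphi(i-j),\qquad N(\varphi)=\Big\|\sum_{j=1}^n\Phi_jd_j\Big\|_{L^2(X)}.$$

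We must show that $n^{-\alpha}\lesssim N(1)\lesssim n^\alpha$. The seminorm $N$ has three properties.

**(i)** If $|\varphi|\le|\psi|$, then $N(\varphi)\le N(\psi)$. This is Gaussian comparison, since $\mathbb E(\sum c_j\Phi_j)^2=\int_{\mathbb T}|\varphi|^2|\sum c_jz^j|^2$.

**(ii)** $N(P\varphi)\le SN(\varphi)$, where $P$ keeps the nonnegative frequencies. To see this, apply Stein's inequality to the inputs $\sum_j\widehat\varphi(i-j)d_j$, conditioning the $i$-th on $\mathcal F_i$. Here $\mathcal F_i=\mathcal F_0$ for $i<0$ and $\mathcal F_i=\mathcal F_n$ for $i>n$. The infinite sum is a limit of finite ones.

**(iii)** Let $\chi_K$ be the indicator of $\{e^{i\theta}:|\theta|\le K/n\}$, and put $\sigma=\|\chi_K\|_{L^2(\mathbb T)}$. Then $|N(\chi_K)-\sigma|\le K\sigma$. This follows by Abel summation: $\|\Phi_n\|_2=\sigma$, $\|\Phi_{j+1}-\Phi_j\|_2\le K\sigma/n$, and all partial sums of $\sum d_j$ have norm at most $1$.

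Put $\lambda=\sin\pi\alpha$ and $b=1-1/n$. By assumption $S\cos\pi\alpha<1$. Expanding the square shows that

$$|e^{i\omega}-\lambda|\le\cos\pi\alpha\qquad\text{for }|\omega|\le(\tfrac12-\alpha)\pi.\tag{8}$$

*Lower bound.* Let $a(z)=(1-bz)^{\alpha-1/2}$ and $\varphi=a-\lambda\bar a$. Then $P\varphi=a-\lambda$. Since $|\arg(a/\bar a)|\le(\frac12-\alpha)\pi$, (8) gives $|\varphi|\le|a|\cos\pi\alpha$. By (i) and (ii),
$$(1-S\cos\pi\alpha)N(a)\le N(1).$$
Also $|a|\ge(n/2)^{1/2-\alpha}\chi_{1/2}$. So (i) and (iii) give $N(a)\gtrsim n^{-\alpha}$.

*Upper bound.* Let $a(z)=(1-bz)^{-\alpha-1/2}$ and $\varphi=a+\lambda\bar z\bar a$. Then $P\varphi=a$ and $|\varphi|=|a|\,|za/\bar a+\lambda|$. If $b$ were equal to $1$, then for $z=e^{i\theta}$ with $0<\theta<2\pi$ we would have
$$za/\bar a=-e^{-i(1/2-\alpha)(\pi-\theta)},$$
to which (8) applies. For our $b$,
$$\frac{1-bz}{1-z}=1+\frac z{n(1-z)},$$
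and this is $1+O(1/K)$ where $\chi_K=0$.

Fix $\kappa$ with $\cos\pi\alpha<\kappa<1/S$. For $K=K(\alpha,S)$ large enough, we conclude that
$$|\varphi|\le\kappa|a|+2n^{\alpha+1/2}\chi_K.$$
Properties (i)–(iii) give $(1-S\kappa)N(a)\lesssim n^\alpha$. Finally $|a|\ge\frac12$, so $N(1)\le2N(a)$.

The bound for transforms follows by applying the lower estimate to $(\pm d_j)$ and the upper estimate to $(d_j)$. ∎

## 6. Proof of Theorem C

Fix $1<p<2$. Let $T_n$ be the binary tree of sign sequences of length at most $n$, and put
$$X_p=\Big(\bigoplus_nX_p(T_n)\Big)_{\ell_2}.$$
By Proposition 4, $X_p$ has type 2.

### A large martingale

Let $\mathbf 1_{[v]}$ be the indicator of $v$ and its descendants. For $\omega\in\{-1,1\}^n$, put
$$d_j(\omega)=\mathbf 1_{[(\omega_1,\dots,\omega_j)]}-\mathbf 1_{[(\omega_1,\dots,\omega_{j-1},-\omega_j)]}.$$
These are dyadic martingale differences, and $\|d_j\|^2\le2/(2-p)$ by (3).

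The function $u=\sum_jd_j(\omega)$ equals $n$ at the leaf $\omega$. If $\|u-w\|_\infty\le n/2$, then Hölder's inequality along the branch to $\omega$ gives $\|\nabla w\|_{\ell_p}^p\ge2^{-p}n$. Hence
$$\|u\|^2\ge\frac{n^{3-p}}{4(2-p)}.$$
After normalisation, this is the required martingale. Martingale type $r$ would force $n^{(3-p)/2}=O(n^{1/r})$. Type 2 gives $\|\sum r_jd_j\|_{L^2}\lesssim\sqrt n$, so $X_p$ is not UMD.

### The UMD$^+$ property

By adding squares, it suffices to treat $X_p(T)$ with constants independent of $T$. By standard approximation, we may take a filtration $\mathcal F_1\subset\dots\subset\mathcal F_n$ on a finite probability space.

Let $\mathbb E_j$ be its conditional expectations, with $\mathbb E_0=0$. Put $\Delta_j=\mathbb E_j-\mathbb E_{j-1}$ and $Df=(\Delta_jf)_j\in\ell_2^n$. Burkholder's inequality says that $\|Df\|_{L^q(\ell_2)}\le C_q\|f\|_{L^q}$ for scalar $f$ and $1<q<\infty$.

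Fix $1<s<p$, and fix $Q>2$ so large that $\gamma:=p(1-2/Q)>2-p$.

**Claim.** *If $F$ is a random scalar function on $T$ with $|F|\le1$, then*

$$\mathbb E\,e(2t,DF)\lesssim t^{-\gamma}\,\mathbb E\|\nabla F\|_{\ell_p}^p\qquad(t\ge1).\tag{9}$$

Assume the claim. For all $t>0$, Burkholder's inequality also gives $\mathbb E\,e(t,DF)\lesssim\mathbb E\|\nabla F\|_{\ell_p}^p$. So, by scaling, Lemma 1 applies to $D$. Together with Lemma 2 it gives, for every $F$,
$$\mathbb E\Big\|\sum r_j\Delta_jF\Big\|^2\lesssim\mathbb E\|DF\|^2\lesssim\mathbb E\|F\|^2.$$
This is UMD$^+$. It remains to prove (9).

Fix $t\ge1$, and put
$$M(v)=\max_j\big(\mathbb E_j|\nabla F(v)|^s\big)^{1/s}.$$
Doob's inequality gives $\|M(v)\|_{L^p}\lesssim\|\nabla F(v)\|_{L^p}$.

At a given sample point, call a proper ancestor $y$ of $v$ *admissible for $v$* if the sum of $M$ over the vertices strictly between $y$ and $v$ is at most $t^2$. Put $G=DF$ and

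$$\Gamma(v)=\max_{y\text{ admissible for }v}\big|\langle\nabla G(v),\,G(v)-G(y)\rangle\big|.$$

**Step 1: reduction to $\Gamma$.** Cut a segment $J$ into consecutive pieces, starting from the end nearest the root. End each piece as soon as its $M$-mass exceeds $t^2$. There are at most $1+M(J)/t^2$ pieces.

In a piece $(y,z]$, the vertex $y$ is admissible for every $v\in(y,z]$. Telescoping the inequality $|a+x|^2-|a|^2\le2\langle x,a+x\rangle$ gives
$$|G(z)-G(y)|\le\sqrt{2\Gamma((y,z])}\le t+\Gamma((y,z])/t.$$
Summing over the pieces, $|G[J]|\le t+(M(J)+\Gamma(J))/t$. By Lemma 3 with $\rho=(M+\Gamma)/t$, the claim will follow from

$$\|\Gamma(v)\|_{L^p}\lesssim t^{2/Q}\|\nabla F(v)\|_{L^p}.\tag{10}$$

**Step 2: a chaining estimate.** Fix $v$. Put $F_y=F(v)-F(y)$ and
$$R_j=\max_{y\text{ admissible for }v}\Big(\sum_{i\ge j}|\Delta_iF_y|^2\Big)^{1/2}.$$
We show that

$$\mathbb E_jR_j^Q\lesssim t^2.\tag{11}$$

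Work on an atom $A$ of $\mathcal F_j$, with normalised measure. Let $\mathcal Y$ be the set of proper ancestors $y$ of $v$ for which the sum of $\|\nabla F(x)\|_{L^s(A)}$, over $x$ strictly between $y$ and $v$, is at most $t^2$. Since $\|\nabla F(x)\|_{L^s(A)}\le M(x)$ on $A$, the set $\mathcal Y$ contains every $y$ that is admissible at some point of $A$.

The functions $F_y$, $y\in\mathcal Y$, are bounded by 2. They are the vertices of a polygonal path of length at most $t^2$ in $L^s(A)$. So for each $k\ge0$ they contain a $2^{-k}$-net $\mathcal N_k$ with at most $2^{k+1}t^2$ elements. For large $k$ this net is the whole set.

Link each element of $\mathcal N_{k+1}$ to a nearest element of $\mathcal N_k$. The difference $h$ along such a link satisfies $|h|\le4$ and $\|h\|_{L^s(A)}\le2^{-k}$. Hence $\|h\|_{L^Q(A)}^Q\le4^Q2^{-ks}$. Each $F_y$ is an element of $\mathcal N_0$ plus one such difference from each level.

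The map $h\mapsto(\sum_{i>j}|\Delta_ih|^2)^{1/2}$ is sublinear, and it is bounded on $L^Q(A)$ by Burkholder's inequality. Also $|\Delta_jF_y|\le4$. Bounding the maximum at each level by an $\ell_Q$-sum, we obtain

$$\|R_j\|_{L^Q(A)}\lesssim t^{2/Q}+\sum_{k\ge0}\big(2^kt^2\,2^{-ks}\big)^{1/Q}\lesssim t^{2/Q}.$$

The series converges because $s>1$. This proves (11).

**Step 3: stopping times.** Put $f=\nabla F(v)$, so that $\nabla G(v)=Df$. For $m\in\mathbb Z$, let $\tau_m$ be the first $j$ with $\sum_{i\le j}|\Delta_if|^2>4^m$, and let $\tau_m=\infty$ if there is none. Then $\{\tau_m<\infty\}=\{|Df|>2^m\}$.

The blocks $\tau_m\le i<\tau_{m+1}$ cover all $i$ with $\Delta_if\ne0$, and the $m$-th block satisfies $\sum|\Delta_if|^2\le4^{m+1}$. Apply Cauchy–Schwarz on each block, and then Hölder's inequality in $m$:

$$\Gamma(v)\le\sum_{m:\,2^m<|Df|}2^{m+1}R_{\tau_m}\lesssim Z^{1/Q}|Df|^{1-p/Q},\qquad Z=\sum_m2^{mp}R_{\tau_m}^Q\mathbf 1_{\{\tau_m<\infty\}}.$$

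Since $\{\tau_m=j\}\in\mathcal F_j$, estimate (11) gives
$$\mathbb EZ\lesssim t^2\sum_m2^{mp}\,\mathbb P(|Df|>2^m)\lesssim t^2\,\mathbb E|Df|^p.$$
By the inequalities of Hölder and Burkholder,
$$\mathbb E\,\Gamma(v)^p\lesssim(\mathbb EZ)^{p/Q}\big(\mathbb E|Df|^p\big)^{1-p/Q}\lesssim t^{2p/Q}\,\mathbb E|f|^p.$$
This is (10), and Theorem C is proved. ∎
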